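\documentclass[aps,prl,twocolumn,10pt,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\aem}{\alpha_{\rm em}(m_Z^2)}
\newcommand{\sw}{\sin^2\theta_W^{\rm eff}}
\newcommand{\eps}{\epsilon}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{On the extraction of $\aem$ from $Z$-pole unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best proposed direct measurement of the electromagnetic coupling at FCC-ee has a quoted statistical sensitivity of $6\cdot10^{-6}$ and needs the $Z$ width as an input. We show that, with three neutrino species and universal lepton couplings, the numbers of hadronic, dimuon and forward Bhabha events determine $\aem$ with a statistical sensitivity of $0.8\cdot10^{-6}$. The luminosity, the Fermi constant and the leading top mass dependence cancel, and the dependence on the width is reduced by a factor of 18. Including parametric uncertainties, the sensitivity is $1.4\cdot10^{-6}$. We also construct variants that are stationary under a miscalibration of the collision energy or of the polar angle.
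\end{abstract}

\maketitle

\section{Introduction}

The Tera-$Z$ run of FCC-ee \cite{FSR} can measure the effective weak mixing angle with an absolute uncertainty close to $10^{-6}$. Comparing it with the Standard Model (SM) requires an independent value of $\aem$ at a few parts per million. Dispersive evaluations have a relative uncertainty of $10^{-4}$ \cite{disp}, and a recent lattice calculation reaches $5\cdot10^{-5}$ \cite{Mainz}.

Two direct measurements have been proposed. Janot \cite{Janot} obtains $3\cdot10^{-5}$ from the off-peak muon asymmetry. Riembau \cite{Riembau} observed that forward Bhabha scattering on the peak is more powerful, and quotes a statistical sensitivity of $0.6\cdot10^{-5}$ from the ratios $\mathcal R_{e^-/\mu^-}(\theta)$ and $\mathcal R_{e^-/e^+}(\theta)$ of rates at equal angle. A global fit that contains these ratios and neglects theory errors reaches $2.1\cdot10^{-6}$ \cite{Greljo}. Most of its information comes from imposing the SM relations among electroweak observables, so that value cannot be used to test them.

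The ratios have two limitations. Their statistical error is set by the few percent of leptonic $Z$ decays that fall in the forward region. They also measure $\alpha/B$, where $B$ is the leptonic branching fraction of the $Z$. If $B$ is obtained from $G_F$ and $\Gamma_Z$, the relative error of the width passes in full to $\alpha$.

In this \textit{Letter} we remove both limitations by normalizing the Bhabha rate with the condition that the $Z$ branching fractions add up to one. LEP used this condition to count neutrinos \cite{LEP}. It is known that the resulting number depends only weakly on the leptonic rate \cite{BlondelNu}, and that it depends on the vacuum polarization through the luminosity \cite{JJ}. We fix the number of neutrinos and solve for the coupling, using angles large enough that the remaining running is perturbative. Bhabha scattering has long served as a probe of the running \cite{running}, and a diphoton normalization was suggested in Ref.~\cite{CPTV}.

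As in Ref.~\cite{Riembau}, our results are projections of statistical and parametric uncertainties. All numbers follow from the formulas below, without simulation. We derive the main requirements on the detector and on radiative corrections, but do not show that they can be met.

\section{$Z$-pole sensitivity on $\alpha_{\rm em}$ from three event counts}

Let $z=(1-\cos\theta)/2$, where $\theta$ is the scattering angle of the negative lepton, and define
\begin{equation}
\eps=\frac{\alpha}{3B},\qquad \chi=\frac1{x+i},\qquad x=\frac{1-m_Z^2/s}{\gamma},
\end{equation}
with $\gamma=\Gamma_Z/m_Z=0.0274$. We denote the leptonic coupling asymmetry by $A\simeq0.147$ and set $\kappa=\sqrt{1-A^2}$. In units of $18\pi B^2/s$, the Born helicity amplitudes (see e.g.\ Ref.~\cite{BBM}) give
\begin{align}
\frac{d\sigma_{ee}}{dz}={}&\frac{(1-z)^2}{2}\sum_\pm\Big|\eps-\frac{\eps}{z}+(1\pm A)(\chi+\chi_t)\Big|^2\nonumber\\
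&+z^2|\eps-\kappa\chi|^2+\Big(\frac{\eps}{z}+\kappa\chi_t\Big)^2,
\label{born}
\end{align}
where $\chi_t\simeq-\gamma/(1+z)$ is the $t$-channel $Z$ exchange. The dimuon cross section is obtained by deleting $\eps/z$ and $\chi_t$.

We write $\omega=\langle|\chi|^2\rangle$ and $\eta=\langle{\rm Re}\,\chi\rangle$ for the averages over the collision energy. The resonant dimuon term, symmetrized in $\cos\theta$, is $\omega f(z)$ with $f=z^2+(1-z)^2$. It integrates to the familiar $12\pi B^2\omega/s$. In the difference between electrons and muons the pure $s$-channel terms cancel. Omitting $\chi_t$, the excess is
\begin{equation}
\begin{gathered}
d(z)=\eps^2p(z)-2\eps\eta\, j(z),\\
p=\frac2{z^2}-\frac4z+5-2z,\qquad j=\frac{(1-z)^2}{z}.
\end{gathered}
\label{excess}
\end{equation}
The integrals of $p$, $j$ and $f$ over an angular interval are
\begin{align}
P&=\big[-2/z-4\ln z+5z-z^2\big],\nonumber\\
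J&=\big[\ln z-2z+z^2/2\big],\label{PJF}\\
F&=\big[z-z^2+2z^3/3\big].\nonumber
\end{align}

Let $N_h$ and $N_\ell$ be the numbers of resonant hadronic and dimuon events, corrected for acceptance. We assume lepton universality and no invisible decays other than to three neutrinos. Then $\Gamma_Z=\Gamma_h+K\Gamma_\ell$, with
\begin{equation}
K=3+\delta_\tau+3\,\Gamma_\nu/\Gamma_\ell=8.971 ,
\end{equation}
where $\delta_\tau=-0.0023$ is the tau mass correction and $\Gamma_\nu/\Gamma_\ell=1.99125$ \cite{LEP}. Since $\Gamma_h/\Gamma_\ell=N_h/N_\ell$ and $N_\ell=12\pi B^2\omega\mathcal L/s$, the two counts fix both the branching fraction and the integrated luminosity:
\begin{equation}
B=\frac{N_\ell}{N_h+KN_\ell},\qquad
\mathcal L=\frac{s\,(N_h+KN_\ell)^2}{12\pi\omega N_\ell}.
\label{BL}
\end{equation}
The third count is $D=N^e-N^\mu$, the number of electrons minus the number of negative muons in a forward window. Combining Eqs.~(\ref{excess}) and (\ref{BL}) gives the observable that we propose,
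\begin{equation}
\boxed{\;\mathcal U\equiv\frac{D\,N_\ell}{(N_h+KN_\ell)^2}
=\frac{\alpha^2P-6\alpha B\eta J}{6\,\omega}\;}
\label{U}
\end{equation}
At tree level on the pole, $\omega=1$ and $\eta=0$. The relation is then $\mathcal U=\alpha^2P/6$, with $P$ a geometrical constant.

Two calculable corrections are left implicit. The terms with $\chi_t$ are at most $0.1\%$ of $D$ in our window. Photon exchange adds $\eps^2/\omega\simeq0.8\%$ to the dimuon rate, and less to the hadronic one. Both belong in a fit, but they change our error estimates only at the percent level.

Initial-state radiation matters more, because it lowers the peak rate and brings back a dependence on $\Gamma_Z$. We include it with the exponentiated soft spectrum $(1+\delta)\beta v^{\beta-1}$ \cite{ISR}, where $v$ is the radiated energy fraction. With $\alpha_0$ the Thomson coupling,
\begin{align}
\beta&=\frac{2\alpha_0}{\pi}\Big(\ln\frac{s}{m_e^2}-1\Big)=0.108,\nonumber\\
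\delta&=\frac{3\beta}{4}+\frac{\alpha_0}{\pi}\Big(\frac{\pi^2}{3}-\frac12\Big)=0.087 .
\end{align}
Radiation shifts $x\to x-v/\gamma$. Using $|\chi|^2=-{\rm Im}\,\chi$ and extending the $v$ integral to infinity,
\begin{equation}
\eta-i\omega=-(1+\delta)\,\gamma^\beta\,\frac{\pi\beta}{\sin\pi\beta}\,(-x-i)^{\beta-1}.
\label{isr}
\end{equation}
Accordingly, at $\sqrt s=m_Z$ we take $\omega=0.74$ and $\eta=-0.126$. For the interference term, which is $3\%$ of $D$, Eq.~(\ref{isr}) has only leading logarithmic accuracy. The photon term is kept at Born level. This is adequate for estimating uncertainties.

\smallskip
\textit{--- Statistical power.}\quad
We adopt the luminosity and coverage of Ref.~\cite{Riembau}, $125/{\rm ab}$ and $|\cos\theta|<0.99$. From $\Gamma_h/\Gamma_\ell=20.767$ \cite{LEP} we have $B=0.03363$ and a hadronic branching fraction $B_h=0.698$. We set $\eps=0.075$, which corresponds to $\alpha^{-1}=132.2$, the coupling near $t=-(10\,{\rm GeV})^2$. Mean counts and their covariances are given in units of
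\begin{equation}
\cN=18\pi B^2\mathcal L/s=3.74\cdot10^{11}.
\end{equation}
In these units $N_h=10.25$, and the accepted dimuon count is $N_\mu=0.486$. The forward window is $0.6<\cos\theta<0.99$. For later use we divide it into the two rings of Table~\ref{rings}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & ring 1 & ring 2\\ \hline
$z$ & $[0.005,0.05]$ & $[0.05,0.2]$\\
$P_i$ & 351.0 & 25.17\\
$J_i$ & 2.214 & 1.105\\
$M_i=\omega F_i$ & 0.03153 & 0.08714\\
$D_i=\eps^2P_i-2\eps\eta J_i$ & 2.016 & 0.1624\\
$\dot D_i=2\eps^2P_i-2\eps\eta J_i$ & 3.991 & 0.3040\\
$G_i$, Eq.~(\ref{G}) & 0.5266 & 0.1342
\end{tabular}
\end{ruledtabular}
\caption{Angular integrals and mean counts at $\sqrt s=m_Z$. $M_i$ is the muon count in ring $i$ and $D_i$ is the electron excess.}
\label{rings}
\end{table}

Consider any linear combination $W$ of ring counts, and let a dot denote $\partial/\partial\ln\eps$. The ratio $W/N_\ell$ determines $\eps$, and Eq.~(\ref{BL}) determines $B$:
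\begin{equation}
\frac{\delta\eps}{\eps}=\frac{\delta W}{\dot W}-k\frac{\delta N_\ell}{N_\ell},\quad
\frac{\delta B}{B}=B_h\Big(\frac{\delta N_\ell}{N_\ell}-\frac{\delta N_h}{N_h}\Big),
\end{equation}
where $k=W/\dot W$. Since $\alpha=3B\eps$,
\begin{equation}
\frac{\delta\alpha}{\alpha}=\frac{\delta W}{\dot W}+(B_h-k)\frac{\delta N_\ell}{N_\ell}-B_h\frac{\delta N_h}{N_h}.
\label{lin}
\end{equation}
For $W=D$ one has $k\simeq1/2$. The fluctuation of the dimuon sample, which is the smallest of the three, therefore largely cancels between $\eps$ and $B$.

The hadronic count is independent of the others. Writing $V={\rm Var}(W)$ and $C={\rm Cov}(W,N_\mu)$, the relative error $\sigma$ on $\alpha$ obeys
\begin{equation}
\cN\sigma^2=\frac{V}{\dot W^2}+\frac{2(B_h-k)C}{\dot WN_\mu}+\frac{(B_h-k)^2}{N_\mu}+\frac{B_h^2}{N_h}.
\label{var}
\end{equation}
The observable $\mathcal U$ corresponds to $W=D_1+D_2$. With $M=M_1+M_2$, Poisson statistics gives $V=D+2M$ and $C=-M$, the latter because the forward muons are part of $N_\mu$. The four terms are $0.131-0.022+0.075+0.048=0.232$, so that
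\begin{equation}
\sigma=0.79\cdot10^{-6}.
\label{main}
\end{equation}
If the coverage ends at $\cos\theta=0.98$ or $0.95$, the same formulas give $1.0\cdot10^{-6}$ and $1.7\cdot10^{-6}$. For these three coverages Ref.~\cite{Riembau} quotes $6$, $6$ and $7\cdot10^{-6}$.

Part of this difference is due to the way the projections are made, so we also evaluate the equal-angle ratios in our own setting. At each angle there are $d+\omega f$ electrons and $3\omega f$ reference events ($e^+$, $\mu^-$ and $\mu^+$). The ratios use only how the total splits between the two groups. The Fisher information on $\ln\eps$ of this binomial split is
\begin{equation}
I=\cN\int dz\,\frac{3\omega f\,\dot d^{\,2}}{(d+\omega f)(d+4\omega f)}.
\end{equation}
At small angles $f\simeq1$ and $d\simeq\omega/y^2$, where $y=z/z_c$ and $z_c=\eps\sqrt{2/\omega}=0.123$. The integrand becomes $12\omega/[(1+y^2)(1+4y^2)]$. Integrating from $z_0=0.005$ gives $I\simeq\cN\omega(2\pi z_c-12z_0)$, or $I^{-1/2}\simeq2.2\cdot10^{-6}$.

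Thus Eq.~(\ref{main}) is almost three times better than an optimal use of all the ratios, even if $B$ is given to them exactly. Once the uncertainties on $\Gamma_Z$ and $\sw$ specified below are included, the comparison is between $0.9\cdot10^{-6}$ and $5\cdot10^{-6}$.

Little can be gained from a more elaborate analysis. To see this, take $\eta=0$ and omit $\chi_t$, so that the two-fermion rates are sums of positive photon and $Z$ terms. Suppose that every event carried a label revealing its origin, which can only add information. The labelled sample has three classes: photon events, leptonic $Z$ decays and hadronic $Z$ decays. The distributions within each class do not depend on the unknowns $(\alpha,\mathcal L,\Gamma_h/\Gamma_\ell)$, so the three totals are sufficient statistics. Their means are at most $385\eps^2=2.17$, $2\omega=1.48$ and $N_h$. Here $385$ is the sum of $P=381$, for the full coverage, and the annihilation channels. With three Poisson counts and three unknowns, the Cram\'er--Rao bound is given by Eq.~(\ref{lin}) with $k=1/2$:
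\begin{equation}
\cN\sigma^2\ge\frac{1}{4\times2.17}+\frac{(B_h-\frac12)^2}{1.48}+\frac{B_h^2}{N_h}=0.189 .
\end{equation}
No unbiased analysis of these events with the same unknowns can go below $0.71\cdot10^{-6}$. At $\eta=0$, Eq.~(\ref{var}) gives $0.80\cdot10^{-6}$, only $12\%$ more.

\smallskip
\textit{--- Systematic uncertainties.}\quad
The price of the gain is that efficiencies no longer cancel, as they do in $\mathcal R_{e^-/e^+}$. By Eq.~(\ref{lin}), relative errors on the electron, muon and hadron efficiencies enter with weights $0.54$, $0.16$ and $-0.70$. A loss common to all three drops out. The projected error on $\Gamma_h/\Gamma_\mu$ is $3.3\cdot10^{-6}$ \cite{Greljo}, of which $2.3\cdot10^{-6}$ remains after subtracting our counting error in quadrature. This would contribute $0.4\cdot10^{-6}$ to $\alpha$ if it is due to muons, and $1.6\cdot10^{-6}$ if it is due to hadrons.

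The electron efficiency must be known to $2\cdot10^{-6}$ for an error of $10^{-6}$. It can be measured with two independent tags of efficiencies $e_1$ and $e_2$. The standard estimate $N_1N_2/N_{12}$ increases the Poisson variance by the fraction $(1-e_1)(1-e_2)/e_1e_2$, which is negligible for efficient tags. Correlated losses require a detector study.

The polar angle is a demanding quantity for either method. An error $\delta\theta$ moves an edge by $\delta z=\sqrt{z(1-z)}\,\delta\theta$. For $\mathcal U$ the inner edge dominates, and
\begin{equation}
|\delta\alpha/\alpha|\simeq d(z_0)\,|\delta z_0|/\dot D=7.4\,|\delta\theta| .
\end{equation}
The coefficient falls to $3.8$ for $\cos\theta<0.95$. The equal-angle ratios depend on $\eps/z$, so their coefficient is $\cot(\theta/2)$, which is $4.4$ at $\cos\theta=0.9$. The two methods are thus similarly exposed. Reaching $6\cdot10^{-6}$ needs about $1\,\mu$rad, and Eq.~(\ref{main}) needs $0.1\,\mu$rad.

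Our normalization also allows this requirement to be traded for statistics. Let $M_i$ now be the average of the $e^+$, $\mu^-$ and $\mu^+$ counts in ring $i$, and let $D_i=N_i^e-M_i$. Let $r_a$ be the predicted ratio of the densities of $D$ and $M$ at the edges $z_0<z_1<z_2$. From $r=d/\omega f$ we find $(r_0,r_1,r_2)=(613,\,6.60,\,0.507)$. Define
\begin{equation}
W_\theta=D_2-r_2M_2+\tau\,(r_0M_1-D_1),\quad \tau=\frac{r_1-r_2}{r_0-r_1},
\label{Wtheta}
\end{equation}
with the coefficients held at their nominal values.

A displacement of edge $a$ that moves $\delta M$ reference events also moves $r_a\delta M$ excess events. At $z_0$ and $z_2$ this leaves Eq.~(\ref{Wtheta}) unchanged by inspection. At $z_1$ the change is $[\tau(r_0-r_1)-(r_1-r_2)]\,\delta M=0$. Hence $W_\theta$ is stationary under arbitrary displacements of all three edges, including azimuth-dependent ones, provided that they are common to the samples. In effect, the ratios $D/M$ locate the edges and the absolute rates then give $\alpha$. Only the dimuon acceptance in $N_\ell$ retains a linear dependence on the angle, which amounts to $0.09\,|\delta\theta|$.

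Since the four samples are disjoint,
\begin{align}
V&=N^e_2+\tau^2N^e_1+\tfrac13\big[(1+r_2)^2M_2+\tau^2(1+r_0)^2M_1\big],\nonumber\\
C&=\tfrac23\big[\tau(1+r_0)M_1-(1+r_2)M_2\big].
\end{align}
Equation~(\ref{var}) gives $\sigma=5.3\cdot10^{-6}$, see Table~\ref{est}. This matches the statistical reach quoted in Ref.~\cite{Riembau}, with a tolerance on the angle that is fifty times looser. With a single reference sample one finds $8\cdot10^{-6}$. Using $e^+$ alone avoids comparing electron and muon reconstruction. Using $\mu^-$ alone also cancels charge-odd displacements, such as the deflection by the opposite bunch \cite{beambeam}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $D_1+D_2$ & $W_E$ & $W_\theta$\\ \hline
$W$ & 2.179 & 1.379 & 0.292\\
$\dot W$ & 4.295 & 2.798 & 0.264\\
$V$ & 2.416 & 7.26 & 0.716\\
$C$ & $-0.119$ & 0.310 & 0.042\\
$\cN\sigma^2$ & 0.232 & 1.16 & 10.4\\ \hline
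$\sigma\times10^6$ & 0.79 & 1.8 & 5.3\\
$|\partial\ln\alpha/\partial\theta|$ & 7.4 & 9.8 & 0.09\\
$|\partial\ln\alpha/\partial x|$ & 0.15 & 0 & 0.49
\end{tabular}
\end{ruledtabular}
\caption{The three estimators at $\sqrt s=m_Z$, with their response to a common shift of the polar angle and to a shift of the energy. $W_\theta$ and $W_E$ are defined in Eqs.~(\ref{Wtheta}) and (\ref{WE}). For an equal-angle ratio at $\cos\theta=0.9$ the last two entries are $4.4$ and $0.29$.}
\label{est}
\end{table}

Finally, both $\mathcal U$ and the ratios measure essentially $\alpha^2/\omega$, so that $\delta\alpha/\alpha\simeq\frac12\delta\omega/\omega$. A spread $\sigma_x$ in $x$ multiplies Eq.~(\ref{isr}) on the pole by $1-\frac12(1-\beta)(2-\beta)\sigma_x^2$. For an energy spread of $75\,$MeV this gives $|\delta\alpha/\alpha|=3\cdot10^{-3}\,\delta\sigma_x/\sigma_x$. The run average of the spread is then needed to $3\cdot10^{-4}$, while dimuon boosts measure it with a statistical error of $10^{-3}$ within minutes \cite{EPOL}.

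The QED calculation of $\omega$ is a harder problem. The conservative projection of $1.5\,$pb for the peak cross section \cite{PPG} corresponds to $2\cdot10^{-5}$ on $\alpha$, for either method. Higher orders in the Bhabha process must be controlled as well.

\section{Parametric uncertainties}

Equation~(\ref{U}) depends on external parameters through $K$, $\gamma$ and $x$. Further ones enter when the measured coupling is evolved to $m_Z^2$. We collect the results in Table~\ref{budget}.

\smallskip
\textit{--- The top mass and the $Z$ width.}\quad
The hadronic width enters only through the measured ratio $N_h/N_\ell$. Neither its QCD corrections nor the top loop in the $Zb\bar b$ vertex are needed. The one predicted ratio of widths is
\begin{equation}
\frac{\Gamma_\nu}{\Gamma_\ell}=\frac{2\,(1+\Delta_{\nu\ell})}{(1+v_\ell^2)(1+3\alpha/4\pi)},\quad v_\ell=1-4\sw ,
\end{equation}
where $\Delta_{\nu\ell}\simeq0.003$ is the difference of weak vertex corrections. The Fermi constant and the universal correction $\Delta\rho\propto m_t^2$ cancel in it. With $\sw$ taken from data, the top mass appears in $\Delta_{\nu\ell}$ only at two loops.

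The invisible branching fraction is $0.20$, so Eq.~(\ref{U}) gives
\begin{equation}
\frac{\delta\alpha}{\alpha}=-0.20\,\delta\ln\frac{\Gamma_\nu}{\Gamma_\ell}=-0.12\,\delta\sw .
\label{s2}
\end{equation}
This is $0.27\cdot10^{-6}$ for a relative error of $10^{-5}$ on $\sw$. Power counting puts the residual top effect at $0.2\,\Delta_{\nu\ell}\,\delta(\Delta\rho)$, a few times $10^{-8}$ even for $\delta m_t=330\,$MeV. The measurement therefore does not have to wait for the $t\bar t$ run. The ratio $\Gamma_\nu/\Gamma_\ell$ must be calculated to $5\cdot10^{-6}$ for an error of $10^{-6}$.

The width survives through the factor $\gamma^\beta$ in Eq.~(\ref{isr}), which gives
\begin{equation}
\frac{\delta\alpha}{\alpha}\simeq\frac\beta2\,\frac{\delta\Gamma_Z}{\Gamma_Z}=0.054\,\frac{\delta\Gamma_Z}{\Gamma_Z}.
\end{equation}
For the value $\delta\Gamma_Z=11\,$keV used in Ref.~\cite{Riembau}, this is $0.24\cdot10^{-6}$. If $B$ were computed instead from $G_F(1+v_\ell^2)/\Gamma_Z$, the mixing angle and the width would contribute $1.4\cdot10^{-6}$ and $4.4\cdot10^{-6}$.

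\smallskip
\textit{--- The $Z$ mass and the collision energy.}\quad
Only the ratio $s/m_Z^2$ appears, so the absolute energy scale of the scan cancels. The point-to-point error does not. Denoting $\partial/\partial x$ by a prime, Eq.~(\ref{isr}) implies
\begin{equation}
\eta'=(1-\beta)\frac{\omega-x\eta}{1+x^2},\qquad
\omega'=-(1-\beta)\frac{\eta+x\omega}{1+x^2}.
\end{equation}
The ratios $M_i/N_\ell$ do not depend on $x$. If $u_i$ is the coefficient of $D_i$ in $W$, an unnoticed shift $\delta x$ therefore produces
\begin{equation}
\frac{\delta\alpha}{\alpha}=-\frac{\sum_iu_iG_i}{\dot W}\,\delta x,\qquad
G_i=2\eps J_i\eta'+D_i\frac{\omega'}{\omega}.
\label{G}
\end{equation}
A point-to-point error of $40\,$keV \cite{EPOL} means $\delta x=3.2\cdot10^{-5}$. At $\sqrt s=m_Z$ this gives $5\cdot10^{-6}$ for $\mathcal U$, and $9\cdot10^{-6}$ for a ratio at $\cos\theta=0.9$. The effect has to be removed, and there are two ways to do so.

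The first is to choose the peak energy so that $G_1+G_2=0$. The condition reads
\begin{equation}
2\eps J(\omega-x\eta)=(x+\eta/\omega)\,D ,
\end{equation}
with $\eta/\omega=\tan[(1-\beta)\arctan x-\pi\beta/2]$. For our window the solution is $x=0.18$, that is
\begin{equation}
\sqrt{s_*}\simeq m_Z+0.23\,{\rm GeV}.
\end{equation}
There $\omega=0.74$ and $\eta=-0.006$. No rate is lost, and Eq.~(\ref{var}) gives $\sigma=0.80\cdot10^{-6}$. Within $10\,$MeV of the stationary point, the $40\,$keV error contributes about $0.2\cdot10^{-6}$ or less. The precise value of $s_*$ depends on the window and must be fixed with the full radiative corrections.

The second way keeps $\sqrt s=m_Z$ and uses the outer ring to measure the offset. The combination
\begin{equation}
W_E=D_1-uD_2,\qquad u=G_1/G_2=3.92,
\label{WE}
\end{equation}
makes Eq.~(\ref{G}) vanish. It has $V=D_1+2M_1+u^2(D_2+2M_2)$ and $C=uM_2-M_1$, which give $\sigma=1.8\cdot10^{-6}$.

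\smallskip
\textit{--- The running of $\alpha_{\rm em}$.}\quad
Up to percent corrections to the weight, $\mathcal U$ measures the average of $\alpha(-Q^2)$ over $Q^2=zs$ with weight $p(z)/P$. In our window $Q^2>41\,{\rm GeV}^2$. We connect it to the five-flavor coupling $\aem$ with the Euclidean method of Ref.~\cite{EJKV}. The hadronic part of the difference is
\begin{equation}
\Big[\frac1{\alpha(-Q^2)}-\frac1{\alpha(m_Z^2)}\Big]_{\rm had}
=\frac{1}{3\pi}\,{\rm Re}\!\int_{Q^2}^{-m_Z^2}\!\frac{d\zeta}{\zeta}\,\mathcal D(\zeta),
\label{adler}
\end{equation}
where $\mathcal D$ is the Adler function. The contour follows the positive axis up to $m_Z^2$ and then a half circle. No low-energy cross section is used. A gluon condensate of $0.012\,{\rm GeV}^4$ changes $\alpha$ by only about $10^{-8}$. The evolution multiplies the relative statistical error by $\alpha(m_Z^2)/\alpha(-Q^2)\simeq1.025$.

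The sensitivities below are concave functions of $1/Q^2$. By Jensen's inequality, their averages are bounded by their values at the scale $\bar Q$ defined by $\bar Q^{-2}=\int dz\,p/(Pzs)$.

For massless quarks $\mathcal D=\frac{11}{3}(1+a+1.41a^2+\dots)$, with $a=\alpha_s/\pi$, and the series is known through $a^4$ \cite{BCK}. A change of $\alpha_s(m_Z^2)=0.118$ translates $\mathcal D$ in $\ln Q^2$ by $\delta a/(\frac{23}{12}a^2+\frac{29}{12}a^3)=112\,\delta\alpha_s$. Only the end points of Eq.~(\ref{adler}) feel a translation, so
\begin{equation}
\frac{\delta\alpha}{\alpha}=\frac{\alpha}{3\pi}\big[\mathcal D(\bar Q^2)-\mathcal D(m_Z^2)\big]\times112\,\delta\alpha_s .
\end{equation}
For the three coverages this is $(8.0,\,6.3,\,4.5)\cdot10^{-3}\,\delta\alpha_s$. We enlarge these coefficients by $25\%$ as an allowance for the $O(\alpha_s)$ mass terms.

At leading order a quark of charge $e_q$ and mass $m$ contributes $3e_q^2[1-h(m^2/Q^2)]$ to $\mathcal D$, where
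\begin{equation}
h(y)=6y\Big[1-\frac{2y}{w}\ln\frac{w+1}{w-1}\Big],\quad w=\sqrt{1+4y}.
\end{equation}
A change of $m$ is again a translation in $\ln Q^2$. Up to terms of order $m^2/m_Z^2$,
\begin{equation}
\frac{\delta\alpha}{\alpha}=-\frac{2\alpha e_q^2}{\pi}\,h(m^2/\bar Q^2)\,\frac{\delta m}{m}.
\end{equation}
We use $m_c=1.273\,$GeV and $m_b=4.183\,$GeV. The uncertainties are those quoted in Ref.~\cite{Greljo}: the present $\delta m_c=2.7\,$MeV and $\delta m_b=3.4\,$MeV, and the projected $\delta\alpha_s=10^{-4}$.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lccc}
maximal $\cos\theta$ & 0.99 & 0.98 & 0.95\\
$\bar Q^2$ [GeV$^2$] & 80 & 155 & 360\\
$\alpha_s(\bar Q^2)$ & 0.183 & 0.170 & 0.155\\ \hline
statistics & 0.81 & 1.03 & 1.74\\
$\sw$, $\Gamma_Z$ & 0.36 & 0.36 & 0.36\\
$\alpha_s$ & 1.00 & 0.78 & 0.56\\
$m_c$ & 0.48 & 0.26 & 0.12\\
$m_b$ & 0.24 & 0.17 & 0.09\\ \hline
statistical and parametric & 1.4 & 1.4 & 1.9\\
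QCD truncation (estimate) & 1.2 & 0.7 & 0.4\\
including truncation & 1.9 & 1.6 & 1.9
\end{tabular}
\end{ruledtabular}
\caption{Relative uncertainty on $\aem$ from $\mathcal U$, in units of $10^{-6}$. It applies at $s=s_*$, or at $s=m_Z^2$ if the energy offset is known. Experimental systematics and missing QED and electroweak orders are not included.}
\label{budget}
\end{table}

The statistical and parametric errors add up to $1.4\cdot10^{-6}$. With $\delta\alpha_s=3\cdot10^{-4}$ the three totals would be $3.2$, $2.6$ and $2.5\cdot10^{-6}$. For $W_E$ the rings enter with weights $1.43$ and $-0.43$. This raises the running errors by at most a factor $1.5$ and gives a total of about $2.5\cdot10^{-6}$.

Table~\ref{budget} also shows a rough estimate of the truncation error in Eq.~(\ref{adler}). It adds in quadrature a term $100a^5$ in the massless series, $1\%$ of the charm mass effect $4\alpha h/9\pi$, and a term $100a^4\alpha/9\pi$ for the bottom loop. The improvement over the running uncertainty of Ref.~\cite{Riembau}, which reaches $10^{-5}$ in the most forward bin, comes largely from the better inputs and would benefit the ratios too.

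\section{Sensitivity to the $S$ parameter}

The oblique parameters $\widehat S$ and $\widehat T$ \cite{BPRS} shift the effective mixing angle and the overall $Z$ coupling. The first is taken from data and the second cancels, so neither biases Eq.~(\ref{U}). The extracted coupling can therefore be used to constrain them. Writing $s_W^2=1-c_W^2=\sw$, and keeping $\widehat S$ as the only new effect,
\begin{equation}
\widehat S=\frac{c_W^2-s_W^2}{s_W^2}\,\delta s_W^2-c_W^2\frac{\delta\alpha}{\alpha}+c_W^2\,\delta(\Delta\rho).
\end{equation}
As a benchmark we take $\delta s_W^2=10^{-6}$ and $\delta m_t=17\,$MeV. They contribute $2.3\cdot10^{-6}$ and $1.4\cdot10^{-6}$, which would give $\delta\widehat S=2.7\cdot10^{-6}$ for a perfectly known coupling. A relative error of $0.6\cdot10^{-5}$ on $\alpha$ doubles this to $5.4\cdot10^{-6}$. With $1.4\cdot10^{-6}$, and including the correlation in Eq.~(\ref{s2}), one obtains $3.0\cdot10^{-6}$. The scale $m_W/\widehat S^{1/2}$ probed at one standard deviation rises from $35$ to $46\,$TeV.

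New physics that violates our assumptions would bias the result. An additional invisible width shifts the extracted coupling by $\delta\alpha/\alpha=\delta\Gamma_{\rm inv}/\Gamma_Z$. The ratios of Ref.~\cite{Riembau}, used with the measured $\Gamma_Z$, are free of this bias but depend on $\widehat T$. The two methods thus check each other.

\section{Conclusions}

Unitarity of the $Z$ resonance allows the whole hadronic sample to normalize forward Bhabha scattering. The resulting observable has a statistical sensitivity to $\aem$ of $0.8\cdot10^{-6}$, close to the Cram\'er--Rao bound. This is seven times better than the published projection for the equal-angle ratios, and almost three times better than their ideal limit.

With parametric uncertainties, and for a peak run about $0.23\,$GeV above $m_Z$, the sensitivity is $1.4\cdot10^{-6}$. It is obtained without the SM relation between $\alpha$, $G_F$ and $\sw$. It also lies below the $2.1\cdot10^{-6}$ of the global SM fit, although that figure includes the experimental systematics of the conventional observables.

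Whether this sensitivity can be reached depends on the efficiencies, the polar angle calibration and the radiative corrections, which remain to be studied in detail. If the angle cannot be calibrated well enough, $W_\theta$ still has a statistical reach of $5\cdot10^{-6}$. The radiative corrections to the peak cross section must improve well beyond the conservative projections for either on-peak method to attain its statistical limit.

\end{document}
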